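# A single separating pencil for Γ-convex free semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury, Klep, Mancuso, McCullough and Pascoe separated a Γ-convex set from each outside point by a Γ-pencil depending on that point, under a closedness or operator convexity hypothesis. They asked whether one pencil suffices for free semialgebraic sets. We prove that every xy-convex free semialgebraic domain is a union of components of the solution set of one finite monic bilinear matrix inequality. For every quadratic Γ we prove the same with one pencil and one linear constraint. The constraint cannot be removed: for y²-convexity both forms of their question have a negative answer. For arbitrary Γ and bounded sets, we replace the closedness hypothesis by a necessary and sufficient condition.

## 1. Introduction

### 1.1 Setting

Let $\mathbb S_n^g$ denote the $g$-tuples of Hermitian $n\times n$ matrices. Let $\Gamma=(\gamma_1,\dots,\gamma_r)$ be symmetric free polynomials with $\gamma_j=x_j$ for $j\le g$ and $\Gamma(0)=0$. We follow [JKMMP].

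If $V$ is an isometry with $V^*\Gamma(X)V=\Gamma(V^*XV)$, we call $V^*XV$ a *Γ-compression* of $X$. A graded set $K=(K(n))_n$ is *Γ-convex* if it is closed under direct sums and Γ-compressions. A *Γ-pencil* is a polynomial $A_0+\sum A_j\gamma_j$ with Hermitian matrix coefficients; it is *monic* if $A_0=I$. A *Γ-concomitant* is a matrix polynomial $Q$ with $(I\otimes V)^*Q(X)(I\otimes V)=Q(V^*XV)$ for all Γ-compressions.

The two main examples use two groups of variables $x,y$.

* In *xy-convexity*, Γ consists of the variables and all $x_iy_j+y_jx_i$ and $\mathrm i(x_iy_j-y_jx_i)$.
* In *y²-convexity*, Γ consists of the variables and all $y_j^2$. A free set is y²-convex exactly when it is convex in $x$ [JKMMP, Proposition 4.1].

Write $\mathcal P_p=\{p\succ0\}$ and $\widehat{\mathcal D}_p=\{p\succeq0\}$. Topological notions are levelwise.

A **free semialgebraic domain** is an open graded set $K\ni0$, closed under direct sums, for which some square matrix polynomial $p$ is invertible on $K$ and singular on $\partial K$. If $p$ is symmetric and $p(0)\succ0$, both $\mathcal P_p$ and its *principal component* (the component of $0$) are examples. The principal component is the convention of [HM].

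### 1.2 Previous results

The main theorem of [JKMMP] (Theorems 1.4 and 2.4) extends the Effros–Winkler theorem [EW]. It says that if $K\ni0$ is Γ-convex and the matrix convex hull of $\Gamma(K)$ is closed, then each $Y\notin K$ is separated from $K$ by a monic Γ-pencil of the same size as $Y$.

For bounded regular semialgebraic sets, closedness can be traded for Γ-convexity on infinite-dimensional Hilbert space [JKMMP, Corollary 3.15]. In the xy case, each boundary point then has its own supporting pencil [JKMMP, Proposition 3.17]. The later papers [KMS, IVW] use the separation theorem in its original form.

These results need infinitely many pencils, or one with operator coefficients. Section 4 of [JKMMP] poses the following "fundamental question" and answers it for $1-x^2-y^{2d}$.

> If $K$ is free semialgebraic and Γ-convex, is it the positivity set of (a) a Γ-concomitant or, more restrictively, (b) a Γ-pencil?

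For $\Gamma=x$ the answer is yes, by the Helton–McCullough theorem [HM]; see also [HKMV]. For nonlinear Γ, the results I know impose hypotheses on a defining function.

* Globally xy-convex polynomials are an xy-pencil plus a sum of squares [JKMMP2, BHM].
* Under irreducibility and further assumptions, convex slices force $p$ to have degree at most two in $x$ [DHM].
* Functions assumed to have local convex lifts through Γ have realizations by possibly infinite pencils [P]. That paper also shows that $xy+yx$ has no convex lift through $(x,y,y^2)$.

### 1.3 New results

Call Γ *quadratic* if every $\gamma_j$ has degree at most two. The quadratic parts of the real span of Γ are the polynomials $\sum\omega_{ij}x_ix_j$, where $\omega$ ranges over a real subspace $W\subseteq\mathrm{Herm}_g$.

Fix $\sigma\succeq0$ of maximal rank subject to $\operatorname{tr}(\omega\sigma)=0$ for all $\omega\in W$, and put $U=\operatorname{ran}\sigma$. A rectangular pencil $R=R_0+\sum R_jx_j$ is **rigid** if $\sum_{j\ge1} h_jR_j=0$ for all $h\in U$. Set
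$$\mathcal P(Q,R)=\{X:\ \langle Q(X)u,u\rangle>0\text{ for all nonzero }u\in\ker R(X)\}.$$
If $Q$ is a Γ-pencil and $R$ is rigid, this set is open and Γ-convex (Lemma 1). The main result is a converse.

**Theorem A.** *Let Γ be quadratic and let $K$ be a free semialgebraic domain.*

1. *If $K$ is Γ-convex, there are a Γ-pencil $Q$ and a rigid pencil $R$ with $K=\mathcal P(Q,R)\cap\overline K$. Thus $K$ is, at every level, a union of components of $\mathcal P(Q,R)$.*
2. *If Γ-compressions of points of $K$ merely lie in $\overline K$ (for example, if $\overline K$ is Γ-convex), then $\overline K$ is the closure of a union of components of such a set.*
3. *If $W$ contains no nonzero positive semidefinite matrix, then in both statements one can take $\mathcal P(Q,R)=\mathcal P_Q$ with $Q$ monic.*

No boundedness, regularity, closedness of a hull, or operator convexity is assumed.

**Corollary B.** *Let $K$ be a free semialgebraic domain.*

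1. *If $K$ is xy-convex, one monic xy-pencil $Q$ is positive definite on $K$ and singular at every boundary point of every size. In particular, an xy-convex principal component is the principal component of a monic xy-pencil. If $(X,Y)\in K$ implies $(0,Y)\in K$, one can arrange $K=\mathcal P_Q$.*
2. *If $K$ is y²-convex, Theorem A(1) holds with $Q$ affine linear and $R$ depending only on $y$. If also $K=\mathcal P_p$, and $(X,Y)\in K$ implies $(0,Y)\in K$, one can arrange $K=\mathcal P(Q,R)$.*

The constraint $R$ is necessary. For one variable $x$, consider
$$\{(X,Y):\ \|X\|<2,\ \ \|Y_j\|<1\text{ for all }j,\ \ r(Y)^*X\,r(Y)\prec I\}.$$
Call this set $K_1$ when there is one variable $y$ and $r=y$. Call it $K_2$ when there are two and $r=(1+y_1/2)^{-1}y_2$.

Say that a symmetric polynomial $Q$ *represents* $K$ if $\overline K=\widehat{\mathcal D}_Q$, or if $\overline K$ is the closure of a union of components of $\mathcal P_Q$. This includes the case $K=\mathcal P_Q$.

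**Theorem C.** *Each $K_i$ equals $\mathcal P_p$ for a polynomial with $p(0)\succ0$ and $\widehat{\mathcal D}_p=\overline{K_i}$. Both sets and their closures are bounded and y²-convex. No y²-pencil, monic or not, represents $K_1$. No y²-concomitant represents $K_2$.*

So (a) and (b) are both false in general. The last theorem concerns separation of a single point, for Γ of any degree.

**Theorem D.** *Let $K\ni0$ be a bounded free set and $Y\in\mathbb S^g_\ell$. The following are equivalent.*

1. *Some monic Γ-pencil of size $\ell$ is positive semidefinite on $K$ but not at $Y$.*
2. *For some $\varepsilon>0$, $Y$ is not a Γ-compression of any tuple within norm distance $\varepsilon$ of $K$.*

*These conditions can fail for a closed bounded y²-convex set $K$ and a point $Y\notin K$.*

Two questions remain open here. I do not know whether the extra components in Theorem A can always be removed when $K=\mathcal P_p$, and I do not treat single-pencil representations for $\deg\Gamma\ge3$.

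The proof of Theorem A uses irreducible linearizations, as [HKV, HKMV] do. Testing the curvature of the boundary on block dilations is in the spirit of [DHM], and the multiplier in Lemma 3 is a form of the S-procedure.

## 2. Preliminaries

In Sections 2–5, Γ is quadratic. Constant matrices are tensored with identities without comment.

The *support* of $v\in\mathbb C^d\otimes\mathbb C^n$ is the smallest subspace $E$ with $v\in E\otimes\mathbb C^n$. It consists of the vectors $(I\otimes\varphi)v$, where $\varphi$ is a $1\times n$ row. The support is *full* (equal to $\mathbb C^d$) exactly when the components $v_1,\dots,v_d\in\mathbb C^n$ are independent. In that case $Tv=0$ forces $T=0$ for $T\in M_d$. So does $\langle(T\otimes H)v,v\rangle=0$ for all Hermitian $H$.

Let $\xi(x)=\operatorname{col}(x_1I,\dots,x_gI)$. The Γ-pencils of size $a$ are the symmetric polynomials
$$Q_0+\sum Q_jx_j+\xi(x)^*C\xi(x),\qquad C\in W\otimes\mathrm{Herm}_a.$$
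Put $W_0=P_UWP_U$, where $P_U$ is the orthogonal projection onto $U$. A *$W_0$-pencil* is defined in the same way with $C\in W_0\otimes\mathrm{Herm}_a$.

For $X\in\mathbb S_n^g$, $Z\in\mathbb S_m^g$ and a tuple $H$ of $m\times n$ matrices, write
$$[X,H,Z]=\begin{pmatrix}X&H^*\\H&Z\end{pmatrix}.$$
Compression to the first block is a Γ-compression exactly when $\sum\omega_{ij}H_i^*H_j=0$ for all $\omega\in W$. We then call $H$ *admissible*. This condition does not involve $X$ or $Z$. We call $H$ *$U$-valued* if each entry vector $(H_j[s,t])_j$ lies in $U$.

**Lemma 1.**

(a) *Admissible tuples are $U$-valued. Every $U$-valued tuple can be made admissible by appending rows.*

(b) *If $C\in W_0\otimes\mathrm{Herm}_a$ and $C\succeq0$, then $C=0$.*

(c) *If $Q$ is a Γ-pencil and $R$ is rigid, then $\mathcal P(Q,R)$ is open and Γ-convex.*

(d) *If $Q$ is a $W_0$-pencil and $R$ is rigid, then $\mathcal P(Q,R)=\mathcal P(Q',R')$ for a Γ-pencil $Q'$ and a rigid $R'$.*

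*Proof.* (a) View the rows of $H$ as vectors $\rho_s\in\mathbb C^g\otimes\mathbb C^n$, and put $G=\sum\rho_s\rho_s^*$. Admissibility says that $G\perp W\otimes M_n$. The partial trace of $G$ over $\mathbb C^n$ is then positive semidefinite and orthogonal to $W$. By maximality of $\sigma$ its range lies in $U$, so $H$ is $U$-valued.

Conversely, if $H$ is $U$-valued, then $\lambda\sigma\otimes I-G\succeq0$ for large $\lambda$. Append the rows given by a rank-one decomposition of this matrix.

(b) We have $\operatorname{tr}(C(\sigma\otimes I))=0$, the matrix $C$ is supported on $U\otimes\mathbb C^a$, and $\sigma$ is definite on $U$.

(c) The complement is closed by compactness of the unit sphere. Closure under direct sums and unitary conjugation is clear. If $H$ is admissible, the lower left block of $R([X,H,Z])$ vanishes by (a). So $u\in\ker R(X)$ implies $u\oplus0\in\ker R([X,H,Z])$, and the form $Q$ takes the same value on these two vectors.

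(d) Write the quadratic coefficient of $Q$ as $P_UCP_U$ with $C\in W\otimes\mathrm{Herm}_a$. Add a vector variable $s\in U^\perp\otimes\mathbb C^a$ and the rigid constraint $s=P_{U^\perp}\xi(x)u$. Replace the quadratic term by $\langle C(\xi u-s),\xi u-s\rangle$. ∎

Finite intersections of sets $\mathcal P(Q,R)$ have the same form, by taking direct sums.

We use one substantial external result.

**Irreducibility theorem** ([HKV, Theorem C, with §§2.1, 3.3 and 4]). *Let $p$ be a square matrix polynomial with $p(0)$ invertible. There are finitely many pencils $L_i$, each of the form $I_d+\sum B_jx_j$ with the nonempty words in the $B_j$ spanning $M_d$, such that:*

* *for $X\in M_n^g$, $p(X)$ is singular if and only if some $L_i(X)$ is singular;*
* *for all large $n$, the polynomials $\det L_i$ on $M_n^g$ are irreducible and pairwise nonproportional.*

Fix a free semialgebraic domain $K$, its polynomial $p$, and these pencils. Through Section 5 we assume:

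**(H)** Every Γ-compression of a point of $K$ lies in $\overline K$.

For a pencil $L=I+\sum B_jx_j$ we write $B(H)=\sum B_j\otimes H_j$.

## 3. An inequality from one boundary point

Call $X$ *generic for $L_i$* if the following hold:

* $\det L_i$ vanishes at $X$ with nonzero differential, so that $\ker L_i(X)$ is a line $\mathbb Cv$;
* all the other $L_k(X)$ are invertible;
* $\xi(X)v$ has full support in $\mathbb C^g\otimes\mathbb C^d$.

The last condition implies that $v$ has full support.

**Lemma 2.** *For all large $n$, generic points are dense in $\partial\overline K(n)$.*

*Proof.* We first show that each condition holds on a nonempty Zariski open subset of the irreducible hypersurface $\{\det L_i=0\}$. For the first two this follows from the irreducibility theorem. The third is Zariski open, since $v$ can be taken to be a column of the adjugate. It suffices to find one example, as examples can be padded with zeros.

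Write $L=L_i$. Start with $X\in M_n^g$ such that $\ker L(X)=\mathbb Cv$, and let $E$ be the support of $v$. Choose $H$ so that $h=\operatorname{col}((I\otimes H_j)v)$ has support $\mathbb C^g\otimes E$, and put
$$X'=\begin{pmatrix}X&0\\H&0\end{pmatrix}.$$
Then $\ker L(X')$ is spanned by $v'=v\oplus(-B(H)v)$, whose support is $E+\sum B_jE$. Also $\xi(X')v'=\xi(X)v\oplus h$. The $B_j$ have no nontrivial common invariant subspace, so iteration reaches $E=\mathbb C^d$. One more step gives the example.

Thus the nongeneric zeros of $\det p$ lie in a complex algebraic set of codimension at least two. Its intersection with the real form $\mathbb S^g_n$ has real codimension at least two, and so does not disconnect any ball. A ball centred on $\partial\overline K$ meets both $K$ and the complement of $\overline K$ in nonempty open sets. It therefore contains a generic point of $\partial\overline K\subseteq\partial K$. ∎

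**Lemma 3.** *Suppose some $X\in\partial\overline K(n)$ is generic for $L=L_i$. Then there is an invertible Hermitian $J$ such that $M=JL=J+\sum A_jx_j$ has Hermitian coefficients. Moreover, with $A=(A_1\ \cdots\ A_g)$, there is $C\in W_0\otimes\mathrm{Herm}_d$ such that*
$$\langle M(Z)^{-1}Ah,Ah\rangle+\langle Ch,h\rangle\ge0\tag{1}$$
*for all $m$, all $Z\in K(m)$ and all $h\in U\otimes\mathbb C^d\otimes\mathbb C^m$.*

*Proof. Step 1: the boundary near $X$.* Let $f=c\det L$ on $\mathbb S_n^g$, with $c\in\mathbb C$ chosen so that $\operatorname{Re}df_X\neq0$. Take a small neighbourhood of $X$ on which the other $L_k$ are invertible, and which the smooth hypersurface $\{\operatorname{Re}f=0\}$ divides into two connected halves.

Neither half meets $\partial K$. Since $X\in\partial\overline K$, one half lies in $K$ and the other lies outside $\overline K$. So the hypersurface lies in $\partial K$, and $f$ vanishes on it. Hence $df_X$ is a complex multiple of a real functional. Choose $c$ again so that $df_X$ is real and the half $\{\operatorname{Re}f>0\}$ is the one in $K$.

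Write $c\operatorname{adj}L(X)=vu^*$. Then $L(X)v=0$, $L(X)^*u=0$ and $df_X(H)=\langle B(H)v,u\rangle$.

*Step 2: the matrix $J$.* Since $df_X$ is real,
$$\langle(B_j\otimes G)v,u\rangle=\langle(B_j^*\otimes G)u,v\rangle\qquad\text{for all }G\in M_n\text{ and all }j.\tag{2}$$
Let $\varphi$ be a row with $(I\otimes\varphi)v=0$. Take $G=\psi^*\varphi$ with $\psi$ an arbitrary row. As $v$ has full support, (2) gives $B_j^*(I\otimes\varphi)u=0$ for all $j$, so $(I\otimes\varphi)u=0$.

The components of $u$ therefore lie in the span of those of $v$, so $u=J^*v$ for some nonzero $J\in M_d$. Now (2) shows that $A_j=JB_j$ is Hermitian. Comparing $JL(X)v=0$ with $L(X)^*J^*v=0$ gives $J=J^*$. Finally, $JB_j=B_j^*J$ makes $\ker J$ invariant under all $B_j$, so $J$ is invertible.

*Step 3: curvature.* Let $Z\in K(m)$ and $\phi=\operatorname{Re}(c\det L/\det L(Z))$ on $\mathbb S^g_{n+m}$. Since $\phi(X'\oplus Z)=\operatorname{Re}f(X')$, the differential of $\phi$ at $X\oplus Z$ is nonzero. In a suitable small neighbourhood of $X\oplus Z$, the set $\{\phi>0\}$ is connected, misses $\partial K$, and contains points $X'\oplus Z\in K$. So it lies in $K$.

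Put $\Phi_Z(h)=\langle M(Z)^{-1}Ah,Ah\rangle$. For $h=\operatorname{col}((I\otimes H_j)v)$, a Schur complement gives
$$\phi([X,tH,Z])=\operatorname{Re}\,c\det\big(L(X)-t^2B(H^*)L(Z)^{-1}B(H)\big)=-t^2\Phi_Z(h)+O(t^4).$$
Suppose $H$ is admissible and $\Phi_Z(h)<0$. Then $[X,tH,Z]\in K$ for some small $t$. By openness, $[X',tH,Z]\in K$ for some $X'\notin\overline K$, contradicting (H). Thus $\Phi_Z(h)\ge0$ whenever $H$ is admissible.

*Step 4: the multiplier.* For $h\in U\otimes\mathbb C^d\otimes\mathbb C^m$, let $\mu(h)$ be the functional $C\mapsto\langle Ch,h\rangle$ on $W_0\otimes\mathrm{Herm}_d$. Write $h_{j,a}\in\mathbb C^m$ for the components of $h$. Define $H_jv_a=h_{j,a}$, and $H_j=0$ on the orthogonal complement of the independent vectors $v_a$.

If $\mu(h)=0$, then $\sum_{i,j}\omega_{ij}h_{i,a}^*h_{j,b}=0$ for all $\omega\in W$ and all $a,b$. So $H$ is admissible, and $\Phi_Z(h)\ge0$.

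The pairs $(\Phi_Z(h),\mu(h))$ form a convex cone, because $K$ is closed under direct sums. This cone misses the ray $\{(s,0):s<0\}$. Finite-dimensional separation gives $(\alpha,C)\ne0$ with $\alpha\ge0$ and $\alpha\Phi_Z(h)+\langle Ch,h\rangle\ge0$ for all $Z,h$. Lemma 1(b) excludes $\alpha=0$. Divide by $\alpha$. ∎

## 4. From the inequality to a strictly positive pencil

For $L=I+\sum B_jx_j$, put
$$N(L)=\bigcap_{h\in U}\ker\sum h_jB_j.$$
The rectangular pencil $L|_{N(L)}$ is rigid. Note that $\mathcal P(0,R)$ is the set where $R$ is injective.

**Proposition 4.** *For each $L=L_i$ there are a $W_0$-pencil $Q$ and a rigid $R$ such that $\mathcal P(Q,R)$ contains $K$ and contains no point of $\partial\overline K$ that is generic for $L$.*

*Proof.* Let $\mathcal G$ be the set of these generic points. We may assume $\mathcal G\neq\emptyset$. If $N(L)=\mathbb C^d$, take $(Q,R)=(0,L)$. So assume $N(L)\neq\mathbb C^d$.

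Consider pairs consisting of a $W_0$-pencil $Q$ of size $a$ and a rigid $b\times a$ pencil $R$, where $b=0$ is allowed. Call a pair *adapted* if:

* (i) $R$ is surjective at each point of $K\cup\mathcal G$;
* (ii) the form $Q(Z)$ on $\ker R(Z)$ is positive semidefinite for all $Z\in K$, and is nonzero for some $Z\in K$;
* (iii) for each $X\in\mathcal G$, some $k\in\ker R(X)$ of full support satisfies $\langle Q(X)k,k\rangle=0$.

By (ii), $a\ge1$. So (iii) implies that $\mathcal P(Q,R)$ misses $\mathcal G$.

**An adapted pair exists.** In the notation of Lemma 3, put
$$T=J^{-1}A,\qquad D=I+\xi(x)T,\qquad Q=T^*MT+D^*CD,\qquad R=P_{U^\perp}D,$$
where $R$ has codomain $U^\perp\otimes\mathbb C^d$. Then $Q$ is a $W_0$-pencil and $R$ is rigid. Since $A\xi=M-J$, we have $AD=MT$.

If $D(X)^*l=0$, then $v'=-J^{-1}\xi(X)^*l$ satisfies
$$l=A^*v',\qquad M(X)v'=0.\tag{3}$$
So $D$ is invertible on $K$, and $R$ is surjective there.

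Now let $X\in\mathcal G$, with kernel vector $v$. Since $N(L)\ne\mathbb C^d$ and $v$ has full support, there is $h_0\in U\otimes\mathbb C^d\otimes\mathbb C^n$ with $\langle Ah_0,v\rangle\neq0$. Any $l\in\ker R(X)^*$ is orthogonal to $h_0$, and by (3) it is a multiple of $A^*v$. Hence $l=0$. This proves (i).

For $Z\in K$, the map $k\mapsto h=D(Z)k$ carries $\ker R(Z)$ onto $U\otimes\mathbb C^d\otimes\mathbb C^m$. As $Ah=M(Z)Tk$, the value $\langle Q(Z)k,k\rangle$ is the left side of (1), so it is nonnegative. For $h=h_0$ it is unbounded as $Z\to X$ in $K$, because exactly one eigenvalue of $M(Z)$ tends to $0$. This proves (ii).

For (iii), take $k=-\xi(X)v$. Then $Tk=v$ and $D(X)k=0$, so $R(X)k=0$ and $Q(X)k=0$.

**A minimal adapted pair is strictly positive on $K$.** Choose an adapted pair with $a+b$ minimal, and now let $C=(C_{ij})$ denote the quadratic coefficient of this $Q$. Suppose that $Y\in K(n)$, $0\ne u\in\ker R(Y)$ and $\langle Q(Y)u,u\rangle=0$. By (ii), $Q(Y)u\perp\ker R(Y)$. So there is $w$ with
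$$Q(Y)u+R(Y)^*w=0.\tag{4}$$
Let $E$ be the support of $u$, and let $F=\sum_{j\ge1}R_jE\subseteq\mathbb C^b$. We contradict minimality in each of two cases.

*Case 1: $F\neq0$. We remove constraints.* As $H$ ranges over tuples of $1\times n$ rows, $\sum(R_j\otimes H_j)u$ ranges over $F$. By rigidity, $U$-valued tuples give zero. So this map has a linear right inverse $\theta$ on $F$ whose values are $U^\perp$-valued tuples. Define a linear map $\Lambda:F\to\mathbb C^a$ by
$$\Lambda e=\sum_j(Q_j\otimes H_j)u+\sum_{i,j}(C_{ij}\otimes H_iY_j)u+\sum_j(R_j^*\otimes H_j)w,\qquad H=\theta(e).\tag{5}$$
For $e\in F\otimes\mathbb C^m$, apply $\theta$ row by row. The resulting $m\times n$ tuple $H$ satisfies (5) and $\sum(R_j\otimes H_j)u=e$. Because $C=CP_U$, it also satisfies
$$\sum_jC_{ij}\otimes H_j=0\quad\text{for each }i.\tag{6}$$

Let $Z\in K(m)$, and let $u'$ be any vector such that $e=-R(Z)u'$ lies in $F\otimes\mathbb C^m$. Put $H=\theta(e)$, $Y_t=[Y,tH,Z]$ and $u_t=u\oplus tu'$. For small real $t$ we have $Y_t\in K$, and
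$$R(Y_t)u_t=t^2\sum(R_j\otimes H_j^*)u'\oplus0.$$
Since $R(Y\oplus Z)$ is surjective, there is $\delta_t=O(t^2)$ with $u_t+\delta_t\in\ker R(Y_t)$. By (4), $Q(Y_t)u_t=-R(Y_t)^*(w\oplus0)+O(t)$. Hence
$$\langle Q(Y_t)u_t,\delta_t\rangle=t^2\Big\langle\sum(R_j^*\otimes H_j)w,\,u'\Big\rangle+O(t^3).$$

By (6), the upper left block of $Q(Y_t)$ is $Q(Y)$, and its lower left block is $t\big(\sum Q_j\otimes H_j+\sum C_{ij}\otimes H_iY_j\big)$. Its lower right block is $Q(Z)+O(t^2)$. Therefore
$$0\le\langle Q(Y_t)(u_t+\delta_t),u_t+\delta_t\rangle=t^2\big(\langle Q(Z)u',u'\rangle+2\operatorname{Re}\langle\Lambda e,u'\rangle\big)+O(t^3).$$

Define
$$Q^+=Q-\Lambda P_FR-(\Lambda P_FR)^*,\qquad R^+=P_{F^\perp}R.$$
The last inequality says that $Q^+(Z)\succeq0$ on $\ker R^+(Z)$. At every point, $\ker R\subseteq\ker R^+$ and the forms $Q^+$ and $Q$ agree on $\ker R$. The quadratic coefficient is unchanged, and $R^+$ maps onto $F^\perp\otimes\mathbb C^m$ wherever $R$ is surjective. So $(Q^+,R^+)$ is adapted with smaller $b$, a contradiction.

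*Case 2: $F=0$. We remove variables.* Now $R_0u=R(Y)u=0$, so all coefficients of $R$ vanish on $E$. By (ii), the compression $Q_E$ of $Q$ to $E$ is positive semidefinite on $K$.

Test $Q_E([Y,tH,0])$ on $u\oplus0$. This gives $\langle C_Eh,h\rangle\ge0$ for $h=\operatorname{col}((I\otimes H_j)u)$, where $C_E$ is the quadratic coefficient of $Q_E$. Tuples of rows $H$ produce every $h\in\mathbb C^g\otimes E$, so $C_E=0$ by Lemma 1(b).

The function $X\mapsto\langle Q_E(X)u,u\rangle$ is now affine, with local minimum $0$ at $Y$. So it vanishes identically. As $u$ has support $E$, this gives $Q_E=0$.

The form $Q$ is semidefinite on $\ker R$ at points of $K$. The same holds at points of $\mathcal G$, since by (i) the kernels vary continuously there. At all these points the vectors supported in $E$ are null, so they lie in the radical of the form.

Restrict $Q$ and $R$ to $E^\perp$, and replace each $k$ in (iii) by its projection, which has full support in $E^\perp$. This gives an adapted pair with smaller $a$, a contradiction.

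Hence $K\subseteq\mathcal P(Q,R)$ for a minimal pair. ∎

## 5. Proofs of Theorem A and Corollary B

Let $\mathcal P$ be the intersection, over all $i$, of the set from Proposition 4 and the two sets
$$\mathcal P(0,L_i|_{N(L_i)}),\qquad\mathcal P(0,L_i^*|_{N(L_i^*)}).\tag{7}$$
It contains $K$. By Lemma 1(d), $\mathcal P=\mathcal P(Q,R)$ for a Γ-pencil $Q$ and a rigid $R$.

**Part (2).** The open set $\mathcal P$ contains no generic point of $\partial\overline K$. By Lemma 2 it misses $\partial\overline K(n)$ for all large $n$.

Suppose $X\in\mathcal P\cap\partial\overline K$ at a smaller level. For a large zero tuple, $X\oplus0$ lies in $\mathcal P\cap\overline K$, so it is interior to $\overline K$. Choose $X'\notin\overline K$ near $X$ with $p(X')$ invertible. Then $X'\oplus0\in\overline K\setminus\partial K=K$, contradicting (H).

Thus $\mathcal P\cap\partial\overline K=\emptyset$ at every level. So $K'=\mathcal P\cap\overline K$ is open and closed in $\mathcal P$, and its closure is $\overline K$. This proves (2).

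**Part (1).** Suppose $K$ is Γ-convex, and let $X\in K'(n)$. We must show that $X\in K$. We do so by finding an admissible dilation of $X$ at which all $L_i$ are invertible.

For $Z\in K$ and admissible $H$, let $c_i=B(H^*)L(Z)^{-1}B(H)$, computed for $L=L_i$. The tuples $c=(c_i)_i$ form a convex cone $\mathcal C$.

*Claim: for each $i$, the polynomial $c\mapsto\det(L_i(X)-c_i)$ is nonzero on the complex span of $\mathcal C$.*

Fix $L=L_i$, and let $\mathcal V$ be the complex span of the $c_i$. Complete a $U$-valued $H$ to an admissible tuple by Lemma 1(a). Use this tuple once with $Z\oplus0$ and once with $0\oplus0$, and subtract. After polarization we obtain
$$B(H'^*)\,(L(Z)^{-1}-I)\,B(H)\in\mathcal V\qquad\text{for all $U$-valued }H,H'.$$

The $d\times d$ blocks of $L(Z)^{-1}-I$, for $Z\in K$, span $M_d$. Indeed, a functional that kills them kills every nonempty word in the $B_j$, by the Neumann series at $0$ and the absence of polynomial identities valid in all sizes.

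Put $\mathcal N=N(L)\otimes\mathbb C^n$ and $\mathcal N_*=N(L^*)\otimes\mathbb C^n$. Taking $H$ and $H'$ with a single nonzero entry vector now shows that $\mathcal V$ contains every operator that vanishes on $\mathcal N$ and has range in $\mathcal N_*^\perp$.

Among all perturbations of $L(X)$ by such operators, choose $S$ of maximal rank. Suppose $S$ is singular, and take nonzero $\alpha\in\ker S$ and $\beta\in\ker S^*$. By (7), $\alpha\notin\mathcal N$ and $\beta\notin\mathcal N_*$. Let $\alpha'$ and $\beta'$ be their projections onto $\mathcal N^\perp$ and $\mathcal N_*^\perp$. Then $\alpha'\notin\operatorname{ran}S^*$ and $\beta'\notin\operatorname{ran}S$. So $S+\beta'\alpha'^*$ is an allowed perturbation of larger rank. This contradiction proves the claim.

The cone $\mathcal C$ has interior in its real span, so it is Zariski dense in its complex span. Hence some $c\in\mathcal C$, arising from a pair $(Z,H)$, makes every $L_i(X)-c_i$ invertible. Then
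$$\det L_i([X,tH,Z])=\det L_i(Z)\,\det(L_i(X)-t^2c_i)$$
is nonzero for all $i$ and all but finitely many $t$.

The open set $K'$ contains $X\oplus Z$. So for a suitable small $t$, the tuple $[X,tH,Z]$ lies in $\overline K\setminus\partial K=K$. By Γ-convexity, $X\in K$. This proves (1).

**Part (3).** If $W$ meets the positive semidefinite cone only at $0$, separation gives a positive definite matrix in $W^\perp$. Thus $U=\mathbb C^g$, and $R$ is constant. Compress $Q$ to $\ker R$, taking $Q=1$ if this kernel is zero. Then $Q(0)\succ0$, and a constant congruence makes $Q$ monic. ∎

**Proof of Corollary B.** (1) Every matrix in $W$ has zero diagonal, so Theorem A(3) applies. It gives $Q\succ0$ on $K$, and $Q$ is semidefinite but not definite on $\partial K$.

Under the extra hypothesis, put $Q'=Q(x,y)\oplus Q(0,y)$, so that $K\subseteq\mathcal P_{Q'}$. If $(X,Y)\in\mathcal P_{Q'}$, the broken line $(X,Y)\to(0,Y)\to(0,0)$ stays in $\mathcal P_Q$, because $Q$ is affine in $x$ and in $y$ separately. Hence $(X,Y)\in K$.

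(2) Here $U$ is the span of the $x$-coordinates and $W_0=0$. So $W_0$-pencils are affine, rigid pencils involve only $y$, and Lemma 1(d) is not needed. The $x$-slices of $\mathcal P(Q,R)$ are convex. Under the extra hypotheses it follows that
$$K=\mathcal P(Q,R)\cap\{p(0,Y)\succ0\}.$$
The last set also has the required form. If $p(0,y)=\sum p_ww$, use vector variables $u_w$ for $|w|\le\deg p$, the constraints $u_{y_jw}=y_ju_w$, and the form $\operatorname{Re}\sum\langle p_wu_w,u_\emptyset\rangle$. ∎

## 6. Proof of Theorem C

Both sets and their closures are free and convex in $x$, hence y²-convex. For $K_1$, take $p=(1-yxy)\oplus(4-x^2)\oplus(1-y^2)$.

For $K_2$, put $b=1+y_1/2$ and
$$\beta=\begin{pmatrix}y_2\\0\end{pmatrix},\quad G=\begin{pmatrix}0&b\\b&-x\end{pmatrix},\quad p_0=\begin{pmatrix}1&\beta^*\\\beta&G\end{pmatrix}+11\begin{pmatrix}\beta^*\\G\end{pmatrix}\begin{pmatrix}\beta&G\end{pmatrix}.$$
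On the box $\|X\|\le2$, $\|Y_j\|\le1$, the inverse
$$G^{-1}=\begin{pmatrix}b^{-1}xb^{-1}&b^{-1}\\b^{-1}&0\end{pmatrix}$$
has norm at most $10$, so $G+11G^2\succ0$. On this box $p_0$ is congruent to $(1-r^*xr)\oplus(G+11G^2)$. Take $p=p_0\oplus(4-x^2)\oplus(1-y_1^2)\oplus(1-y_2^2)$.

In both cases $K_i=\mathcal P_p$. Shrinking first $X$ and then $Y$ shows that $\overline{K_i}=\widehat{\mathcal D}_p$.

The obstruction comes from a single slice. Below, $A^+$ is the Moore–Penrose inverse.

**Lemma 5.** *Let $Q(X)=Q_0+a^*(A\otimes X)a$ for $X\in\mathrm{Herm}_n$, where $A\in\mathrm{Herm}_N$. Let $r\in M_n$ be invertible with $\|r\|^2>1/2$. Assume that*

* *$\{X:Q(X)\succeq0\}=S:=\{X:\|X\|\le2,\ r^*Xr\preceq I\}$;*
* *for each nonzero $e\in\mathbb C^N$, the map $z\mapsto a^*(e\otimes z)$ has rank at least two.*

*Then for every $z\in\mathbb C^n$ there is a unit vector $e$ with*
$$\|a^*(e\otimes z)\|^2\le\|Q_0\|\,\|A^+\|\,\|r^*z\|^2.\tag{8}$$

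*Proof.* Put $\Sigma=(rr^*)^{-1}$, so that $r^*Xr\preceq I$ means $X\preceq\Sigma$. Define the linear space
$$\mathcal L=\{(A\otimes I)a\zeta:\ Q(\Sigma)\zeta=0\}.$$

The least eigenvalue of $\Sigma$ is below $2$. So for $f$ in a nonempty open subset of $\mathbb C^n$, the matrix $X_0=\Sigma ff^*\Sigma/\langle\Sigma f,f\rangle$ has norm below $2$. Also $\Sigma-X_0\succeq0$, with kernel $\mathbb Cf$.

Thus $X_0\in S$, while $tX_0\notin S$ for $t>1$. Since $Q(tX_0)=tQ(X_0)-(t-1)Q_0$, there is $\zeta\in\ker Q(X_0)$ with $Q_0\zeta\ne0$. In particular $\eta=(A\otimes I)a\zeta\neq0$.

If $H$ is Hermitian and $Hf=0$, then $X_0\pm\varepsilon H\in S$ for small $\varepsilon$. Both matrices $Q(X_0\pm\varepsilon H)$ therefore kill $\zeta$, so $a^*(I\otimes H)\eta=0$. By linearity this holds for $H=z_1z_2^*$ with $z_1,z_2\perp f$. The rank assumption then gives $(I\otimes z_2^*)\eta=0$ for all $z_2\perp f$.

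Hence $\eta=e\otimes f$ with $e\ne0$. As $X_0f=\Sigma f$, we get $Q(\Sigma)\zeta=0$, so $e\otimes f\in\mathcal L$.

Noninjectivity of the map $e\mapsto e\otimes f \bmod\mathcal L$ is an algebraic condition on $f$. It holds on an open set, so it holds for every $f$. Take $f=\Sigma^{-1}z$, and choose a unit vector $e$ and $\zeta\in\ker Q(\Sigma)$ with $(A\otimes I)a\zeta=e\otimes f$. Then
$$Q_0\zeta=-a^*(e\otimes z),\qquad\langle Q_0\zeta,\zeta\rangle=-\langle A^+e,e\rangle\langle\Sigma f,f\rangle\le\|A^+\|\,\|r^*z\|^2.$$
Finally, $Q_0\succeq0$ gives $\|Q_0\zeta\|^2\le\|Q_0\|\langle Q_0\zeta,\zeta\rangle$. ∎

Suppose a concomitant $Q$ represents $K_i$. Compressing $(X\oplus X',Y\oplus Y)$ by $\operatorname{col}(\sqrt t\,I,\sqrt{1-t}\,I)$ shows that $Q$ is affine in $x$. So
$$Q=Q_0(y)+a(y)^*(A\otimes x)a(y),$$
where $A$ is Hermitian and $a(y)=\operatorname{col}(w(y)I:|w|\le\delta)$ for some $\delta$. For a y²-pencil we may take $\delta=0$.

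The first hypothesis of Lemma 5 holds for an open dense set of $Y$ in $\{\|Y_j\|<1\}$. This is immediate if $\overline{K_i}=\widehat{\mathcal D}_Q$. Otherwise, take $Y$ in the projection of the given union of components. The slice $\{X:Q(X,Y)\succ0\}$ is then nonempty and convex, so it lies in that union, and its closure is $\{X:Q(X,Y)\succeq0\}$. This gives one inclusion. The other holds because $Q\succeq0$ on $\overline{K_i}$.

The rank condition and the condition $\|r(Y)\|^2>1/2$ are open, and $r(Y)$ is invertible on a dense set. By compactness of the unit sphere, the conclusion (8) therefore holds at *every* $Y$ with $\|Y_j\|<1$ that satisfies these two open conditions. At any such $Y$,
$$r(Y)^*z=0\ \Longrightarrow\ a(Y)^*(e\otimes z)=0\text{ for some }e\neq0.\tag{9}$$

**The set $K_1$.** For a y²-pencil we have $a=I$. Then $Y=\operatorname{diag}(3/4,0)$ and $z=(0,1)^T$ contradict (9).

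**The set $K_2$.** Here $a(Y)^*(e\otimes z)=q_e(Y)z$, where $q_e=\sum e_ww^*$ is a column of polynomials of degree at most $\delta$. It is nonzero when $e\ne0$.

Take a Hilbert space whose orthonormal basis consists of the words of length at most $\delta+1$ that do not end in $y_2$. Let $z_0$ be the empty word. Let $S_j$ be left multiplication by $y_j$, with value $0$ when the product is not a basis word. Put $Y_j=(S_j+S_j^*)/3$ and $z=b(Y)z_0$.

Then $r(Y)^*z=Y_2z_0=0$. On the other hand, let $q\neq0$ have degree $k\le\delta$ and leading homogeneous part $q_k$. The component of $q(Y)z$ in length $k+1$ is a nonzero multiple of $q_ky_1$, so $q(Y)z\ne0$.

The tuple $Y\oplus Y\oplus(0,3/4)$ thus satisfies both open conditions, and the vector $z\oplus0\oplus0$ contradicts (9). ∎

## 7. Proof of Theorem D

Here Γ has arbitrary degree $\delta$.

**(1) implies (2).** A Γ-pencil $Q$ is Lipschitz on bounded sets, uniformly in the matrix size, and lower bounds on $Q$ pass to Γ-compressions. So if $Q\succeq0$ on $K$ and (2) fails, then $Q(Y)\succeq0$.

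**(2) implies (1).** Suppose (1) fails. The Effros–Winkler theorem, in the form [JKMMP, Theorem 1.3], says that a point of size $\ell$ outside a closed matrix convex set containing $0$ is separated from it by a monic linear pencil of size $\ell$. Hence $\Gamma(Y)$ lies in the closed matrix convex hull of $\Gamma(K)$. That is,
$$\Gamma(Y)=\lim_kV_k^*\Gamma(X_k)V_k$$
with $X_k\in K$ and isometries $V_k$.

For $0\le j\le\delta$, let $E_j^k$ be the span of the ranges of $w(X_k)V_k$ with $|w|\le j$. These spaces have bounded dimension. Pass to a subsequence and choose bases so that $V_k=V$ and $E_j^k=E_j$ do not depend on $k$. Passing to a further subsequence, the compressions $T_k$ of $X_k$ to $E_\delta$ converge to a tuple $T$.

Put $X_k'=X_k+((T-T_k)\oplus0)$, so that $\|X_k'-X_k\|\to0$. On $E_{\delta-1}$, the tuple $X_k$ agrees with $T_k$, and $X_k'$ agrees with $T$. All these tuples map $E_j$ into $E_{j+1}$ for $j<\delta$. Hence, for every $k$,
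$$V^*\Gamma(X_k')V=V^*\Gamma(T)V=\lim_mV^*\Gamma(T_m)V=\Gamma(Y).$$
The first $g$ coordinates give $V^*X_k'V=Y$. So $Y$ is a Γ-compression of every $X_k'$, and (2) fails.

**The example.** For a finite set $S=\{s_1<\dots<s_k\}\subset\mathbb R$, put $\rho(S)=\sum\sqrt{s_{j+1}-s_j}$. This function is monotone under inclusion. Let $P_S$ be the spectral projection of $Y$ for $S$, and set
$$K=\{(X,Y):\ \|X\|,\|Y\|\le1,\ \ \|P_SXP_S\|\le\rho(S)\text{ for all finite }S\}.$$
This set is free and convex in $x$, contains $0$, and omits the scalar point $(1,0)$.

It is also closed. Given $Y_k\to Y$ at a fixed level, enlarge $S$ by the eigenvalues of $Y_k$ that tend to $S$. The corresponding spectral projections tend to $P_S$, and the values of $\rho$ tend to $\rho(S)$.

Let $\mathbf 1\in\mathbb C^n$ be the all-ones vector, and put
$$X_n=(\mathbf 1\mathbf 1^*-I)/n,\qquad Y_n=\operatorname{diag}(1,\dots,n)/n^2.$$
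If $S$ contains $k\ge1$ eigenvalues of $Y_n$, then $\|P_SX_nP_S\|=(k-1)/n\le\rho(S)$. So $(X_n,Y_n)\in K$.

The compressions of $(X_n,Y_n,Y_n^2)$ to $\mathbf 1/\sqrt n$ tend to $(1,0,0)=\Gamma(1,0)$. Hence every y²-pencil that is positive semidefinite on $K$ is positive semidefinite at $(1,0)$. ∎

## References

[BHM] S. Balasubramanian, N. Hotwani, S. McCullough, *Bilinear matrix inequalities and polynomials in several freely noncommuting variables*, arXiv:2209.14580.

[DHM] H. Dym, J. W. Helton, S. McCullough, *Non-commutative polynomials with convex level slices*, arXiv:1512.02983.

[EW] E. G. Effros, S. Winkler, *Matrix convexity: operator analogues of the bipolar and Hahn–Banach theorems*, J. Funct. Anal. 144 (1997), 117–152.

[HKMV] J. W. Helton, I. Klep, S. McCullough, J. Volčič, *Noncommutative polynomials describing convex sets*, arXiv:1808.06669.

[HKV] J. W. Helton, I. Klep, J. Volčič, *Geometry of free loci and factorization of noncommutative polynomials*, Adv. Math. 331 (2018); arXiv:1708.05378.

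[HM] J. W. Helton, S. McCullough, *Every convex free basic semi-algebraic set has an LMI representation*, Ann. of Math. 176 (2012), 979–1013.

[IVW] A. Islam, J. Volčič, H. J. Woerdeman, *Positivity of hereditary quadratic nc polynomials and x\*x-convex domains*, arXiv:2610.14053.

[JKMMP] M. Jury, I. Klep, M. E. Mancuso, S. McCullough, J. E. Pascoe, *Noncommutative partial convexity via Γ-convexity*, J. Geom. Anal. 31 (2021), 3137–3160; arXiv:1908.05949.

[JKMMP2] The same authors, *Noncommutative partially convex rational functions*, arXiv:2005.01086.

[KMS] I. Klep, S. McCullough, T. Štrekelj, *Duality, extreme points and hulls for noncommutative partial convexity*, arXiv:2412.13267.

[P] J. E. Pascoe, *Mathematical koans and Cartan convexity: Γ-convex hulls and butterfly realizations*, arXiv:2609.02714.
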